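\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\WO}{\mathring{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\title[Weakly layered coefficients]
{Elliptic equations with weakly layered coefficients in the whole space and in domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve nondivergence elliptic equations in $W^2_p$ assuming that, in each small ball and in a frame depending on the ball, certain derivatives of the normalized leading coefficients are small in $W^{-1}_2$. This class contains both variably partially VMO and hierarchically partially BMO coefficients. In $\bR^d$ every $p\in(1,\infty)$ is allowed. For the Dirichlet problem in $C^{1,1}$ domains, with no relation between the frames and the boundary, we obtain all $p\in(1,2+\sigma]$, where $\sigma>0$ cannot be made independent of the ellipticity. In convex domains we obtain all $p\in(1,2)$.
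\end{abstract}

\maketitle

\section{Introduction and main result}

The subject of this paper is the $W^2_p$ theory of the equation
\begin{equation}\label{eq}
Lu-\lambda u=f,\qquad L=a^{ij}D_{ij}+b^iD_i+c,
\end{equation}
where $L$ is uniformly elliptic and has bounded measurable coefficients on $\bR^d$, $d\ge2$. The equation is posed either in the whole space or in a bounded domain with zero boundary values.

Our starting point is \cite[Theorem 1.4]{Kr}. There Krylov solved \eqref{eq} in $W^2_p(\bR^d)$, for $p>2$ and large $\lambda$, assuming that in each small ball $B$
\begin{equation}\label{krylov}
\fint_B|a(x)-\bar a(\psi^1(x))|\,dx\le\gamma .
\end{equation}
Here $\gamma$ is small, $\bar a$ is a measurable elliptic matrix function of one variable, and $\psi$ is a diffeomorphism with uniform $C^2$ bounds on $\psi$ and $\psi^{-1}$. Both $\bar a$ and $\psi$ may change with $B$. He pointed out two limitations: $p$ has to exceed $2$, and equations in domains are not covered.

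We improve this theorem in two ways. First, we replace \eqref{krylov} with a condition on weak derivatives of $a$. It involves no change of variables, and it does not force $a$ to be close in the mean to a layered matrix. Second, we treat the Dirichlet problem, allowing the layers to meet the boundary in an arbitrary way. Two examples closing this section show that the new class is strictly larger and that the range of $p$ for the Dirichlet problem is sharp.

The closest earlier results are the following. VMO coefficients in $C^{1,1}$ domains were treated in \cite{CFL}. Coefficients measurable in one fixed direction were treated in \cite{KK}, in $\bR^d$ and in the half-space whose normal is that direction. Dong \cite{D1} removed the restriction $p>2$ from Krylov's theorem, and I.~Kim and Ryu \cite{KR} recently obtained a version with Muckenhoupt weights. In \cite{D2} Dong covered all $p$ for ``hierarchical'' coefficients: in one fixed coordinate system, $a^{11}$ may be rough in $x^1$ and any other $a^{ij}$, $i\le j$, in $x^1,\dots,x^{j-1}$. In \cite{D3} he solved the Dirichlet problem in a half-space for $1<p\le2$ when the coefficients are rough in one fixed tangential direction, and gave applications to convex wedges. Exponents slightly above $2$ in that setting are covered by \cite{DKr}. In all these papers $a$ is approximated in the mean by a matrix of a special form, and at the boundary the rough direction is fixed and either normal or tangential.

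Following \cite{D1,D2,D3}, we use operators that have divergence and nondivergence form simultaneously, together with the De Giorgi estimate. The new points are the construction of such operators from weak information on $a$, and a $W^2_2$ estimate for them in arbitrary convex domains. The construction uses averaging at a variable scale, in the spirit of M\"uller's truncation of gradients \cite{Mu}. The estimate extends the classical integration by parts for the Laplacian (see \cite[Chapter 3]{Gr}).

We turn to the hypotheses.

\begin{assumption}\label{A1}
The matrix $a=(a^{ij})$ is symmetric. For some $\delta\in(0,1)$ and $K\ge0$ we have $|b|,|c|\le K$ and $\delta|\xi|^2\le a^{ij}\xi^i\xi^j\le\delta^{-1}|\xi|^2$ on $\bR^d$ for all $\xi\in\bR^d$.
\end{assumption}

A \emph{frame} is an orthonormal basis $e=(e_1,\dots,e_d)$. For a ball $B$ and a frame $e$ put
$$
\omega(a,B,e)=\max_{i\le j\le k}\ \sup\Big\{\Big|\fint_B\frac{a^{ij}}{a^{11}}\,D_k\zeta\,dx\Big|:\ \zeta\in C_0^\infty(B),\ \fint_B|D\zeta|^2\,dx\le1\Big\},
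$$
where the entries and the derivatives are taken in the frame $e$. This is the scale invariant $W^{-1}_2$ size of the distributions $D_k(a^{ij}/a^{11})$, $k\ge\max(i,j)$.

\begin{assumption}[$\gamma$]\label{A2}
There is $R_0>0$ such that every ball $B$ of radius at most $R_0$ admits a frame $e$ with $\omega(a,B,e)\le\gamma$.
\end{assumption}

The next condition is used in only one part of the theorem.

\begin{assumption}[$\gamma$]\label{A3}
For balls centered at a point $x_0\in\partial\Omega$, the frame in Assumption \ref{A2} can be chosen so that $e_1$ is the inner normal at $x_0$.
\end{assumption}

\begin{remark}\label{rem}
Let $\bar a$ be a Borel function of one variable with the same bounds as $a$, and suppose that for some $\varphi\in W^1_2(B)$
\begin{equation}\label{layers}
\fint_B\big(|a-\bar a(\varphi)|^2+|D\varphi-e_1|^2\big)\,dx\le\gamma^2 .
\end{equation}
Then $\omega(a,B,e)\le N(d,\delta)\gamma$. Indeed, let $\Theta$ be a primitive of $\bar\alpha=\bar a^{ij}/\bar a^{11}$. Since $\int D_1[\Theta(\varphi)]D_k\zeta=\int D_k[\Theta(\varphi)]D_1\zeta$, for $k\ge2$ we have
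$$
\int_B\bar\alpha(\varphi)D_k\zeta\,dx=\int_B\bar\alpha(\varphi)\big[(1-D_1\varphi)D_k\zeta+D_k\varphi\, D_1\zeta\big]\,dx .
$$
Taking $\varphi=\psi^1/|D\psi^1(x_0)|$, where $x_0$ is the center of $B$, we see that \eqref{krylov} implies Assumption \ref{A2} ($N\sqrt\gamma$) with a smaller $R_0$. Note that \eqref{layers} needs no second derivatives of $\varphi$, so arbitrary measurable layers along a $C^1$ foliation are allowed.

The hierarchical coefficients of \cite{D2} also satisfy Assumption \ref{A2}, because for them $a^{ij}/a^{11}$, $i\le j$, is close in the mean to a function of $x^1,\dots,x^{j-1}$. For VMO coefficients every frame works, so Assumption \ref{A3} holds as well.
\end{remark}

We write $\cL_p$ for the Lebesgue spaces, $\|\cdot\|_p$ for their norms, and
$$
\WO^2_p(\Omega)=W^2_p(\Omega)\cap\WO^1_p(\Omega),\qquad J_\lambda u=(D^2u,\sqrt\lambda\,Du,\lambda u).
$$

\begin{theorem}\label{main}
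There is $\sigma=\sigma(d,\delta)>0$ with the following property. Let $\Omega$ and $p$ be as in one of the cases
\begin{itemize}
\item[(a)] $\Omega=\bR^d$ and $1<p<\infty$;
\item[(b)] $\Omega$ is a bounded $C^{1,1}$ domain and $1<p\le2+\sigma$;
\item[(c)] $\Omega$ is a bounded convex domain and $1<p<2$;
\item[(d)] $\Omega$ is a bounded $C^{1,1}$ domain and $1<p<\infty$.
\end{itemize}
Then there is $\gamma=\gamma(d,\delta,p)>0$ for which the following holds. Suppose that Assumptions \ref{A1} and \ref{A2} $(\gamma)$ are satisfied and, in case {\rm(d)}, also Assumption \ref{A3} $(\gamma)$. Then for all $\lambda\ge\lambda_0$ and $f\in\cL_p(\Omega)$ equation \eqref{eq} has exactly one solution $u\in\WO^2_p(\Omega)$, and
\begin{equation}\label{est}
\lambda\|u\|_{p}+\sqrt\lambda\,\|Du\|_{p}+\|D^2u\|_{p}\le N\|f\|_{p}.
\end{equation}
The constants $\lambda_0\ge1$ and $N$ depend only on $d,\delta,K,p,R_0$, and $\Omega$.
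\end{theorem}

In case (c) exponents $p>2$ are impossible even for the Laplacian. The endpoint $p=2$ in (c) is not decided here. We also do not consider weights or parabolic equations.

Section \ref{sec2} contains a real variable lemma and Section \ref{sec3} the local estimates. They are combined in Section \ref{sec4} to prove the theorem.

\medskip
\noindent\emph{Example 1.} For $z=(x,y)\in\bR^2$ let $h=y/|z|$ and
$$
a^{11}=a^{22}=1,\qquad a^{12}=\tfrac12\,h(z)\cos(1/x).
$$
Put $\Phi=\frac12h\int_0^x\cos(1/t)\,dt$. The integral is at most $2x^2$ in absolute value, so $|D\Phi-a^{12}e_1|\le|z|$. As in Remark \ref{rem}, this gives $\omega(a,B,e)\le N\sup_B|z|$ in the standard frame. Freezing $h$ gives $\omega(a,B,e)\le Nr/\operatorname{dist}(0,B)$, where $r$ is the radius of $B$. Hence $\omega\le N\sqrt r$ for $r\le1$, and Assumption \ref{A2} holds with every $\gamma>0$.

Suppose now that \eqref{krylov} holds in all small discs centered at the origin. We may assume $|\bar a^{12}|\le1/2$, so that $(a^{12})^2$ is within $\gamma$ of $(\bar a^{12})^2(\psi^1)$ in the mean. Dilate the discs to the unit disc and let their radii tend to zero. Then $(a^{12})^2$ converges weakly to $h^2/8$. Along a subsequence the rescaled maps $\psi-\psi(0)$ converge in $C^1$ to an invertible linear map, so $(\bar a^{12})^2(\psi^1)$ converges weakly to a function of one linear form with values in $[0,1/4]$. Such functions form a closed subset of $\cL_1$ which does not contain $h^2/8$. Thus \eqref{krylov} fails for all $\gamma$ below an absolute constant.

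\medskip
\noindent\emph{Example 2} (cf.\ \cite[Remark 3.2]{D3}). Let $\Omega\subset\{x^2>0\}$ be a smooth bounded domain coinciding with this half-space near the origin. For $\vartheta\in(\pi/2,\pi)$ take
$$
L=\Delta-2\cos\vartheta\,(\operatorname{sign}x^1)D_{12}.
$$
Assumption \ref{A2} holds with $\gamma=0$. Define $v=\operatorname{Im}(x^1+e^{i\vartheta}x^2)^{\pi/\vartheta}$ for $x^1,x^2\ge0$ and extend it oddly in $x^1$. Then $Lv=0$, $v=0$ for $x^2=0$, and $|D^2v|$ is comparable to $|(x^1,x^2)|^{\pi/\vartheta-2}$. If $\zeta$ is a cut-off function at the origin, then $\zeta v\in\WO^2_2(\Omega)$ and $f=(L-\lambda)(\zeta v)$ is bounded. However, $\zeta v\notin W^2_p$ for $p\ge2/(2-\pi/\vartheta)$. For such $p$ and large $\lambda$, uniqueness in $\WO^2_2$ shows that \eqref{eq} has no solution in $\WO^2_p$.

Letting $\vartheta\uparrow\pi$, we see that the exponents for which (b) holds for all $\delta$ are exactly $1<p\le2$. A linear change of variables produces the same failure at any nonzero angle between the interface and $\partial\Omega$.

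\section{A version of the Caffarelli--Peral lemma}\label{sec2}

For a ball $B$ let $\chi B$ be its concentric dilate and $[f]_{q,B}=(\fint_B|f|^q)^{1/q}$. Set $\bM_qf(x)=\sup_{B\ni x}[f]_{q,B}$. The next lemma is a variant of results in \cite{CP,Sh}. We need it as a regularity statement that involves small balls only, so we include a proof.

\begin{lemma}\label{CP}
Let $1\le q<s\le p<p_1<\infty$ and $\chi,N_0\ge1$. There are $\eta\in(0,1)$ and $N$, depending only on these numbers and $d$, with the following property. Let $R>0$, and let $U\in\cL_s(\bR^d)$ and $F\in\cL_p(\bR^d)$ be nonnegative. Suppose that in every ball $B$ of radius $r\le R$ we have $U\le V+W$ with $V,W\ge0$ satisfying
\begin{equation}\label{VW}
[V]_{p_1,B}\le N_0[U+F]_{q,\chi B},\qquad [W]_{1,B}\le\eta[U]_{q,\chi B}+N_0[F]_{q,\chi B},
\end{equation}
and that $V=0$ when $r=R$. Then $U\in\cL_p$ and $\|U\|_p\le N\|F\|_p$.
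\end{lemma}

\begin{proof}
If $B$ has radius larger than $R$, then $\int_BU\le\int_{2B}[U]_{1,B_R(y)}\,dy$. The hypothesis for $r=R$, H\"older's inequality, and Fubini's theorem give
$$
[U]_{1,B}\le N\eta[U]_{q,(\chi+2)B}+N[F]_{q,(\chi+2)B}.
$$
For such balls take $V=0$ and $W=U$. Then for every ball $B$ and $x\in B$
$$
[V]_{p_1,B}\le N(\bM_qU+\bM_qF)(x),\qquad [W]_{1,B}\le N(\eta\bM_qU+\bM_qF)(x).
$$

For $t>0$ the set $E_t=\{\bM_qU>t\}\cup\{\bM_qF>\eta t\}$ is open and has finite measure, and $U\le t$ a.e.\ outside it. Apply Vitali's lemma to the balls with center $x\in E_t$ and radius $\operatorname{dist}(x,E_t^c)$. We obtain a cover of $E_t$ by balls that meet $E_t^c$ and have total volume at most $5^d|E_t|$. In each of them $[V]_{p_1,B}\le Nt$ and $[W]_{1,B}\le N\eta t$. By Chebyshev's inequality, for $\kappa\ge1$
\begin{equation}\label{good}
|\{U>\kappa t\}|\le N(\kappa^{-p_1}+\eta)|E_t|.
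\end{equation}

For $T>0$ let $w(t)=t^{s-1}(t\wedge T)^{p-s}$ and $I=\int_0^\infty w(t)|\{U>t\}|\,dt$. This integral is finite and comparable to $\int U^s(U\wedge T)^{p-s}\,dx$. The weak type inequality $|\{\bM_qU>t\}|\le Nt^{-q}\int_{U>t/2}U^q\,dx$ and the condition $s>q$ yield
$$
\int_0^\infty w(t)|\{\bM_qU>t\}|\,dt\le NI .
$$
Also $w(t/\kappa)\ge\kappa^{1-p}w(t)$ and $w(t)\le t^{p-1}$. Integrating \eqref{good} against $w$, we find
$$
I\le N\kappa^p(\kappa^{-p_1}+\eta)\big(I+\eta^{-p}\|F\|_p^p\big).
$$
Choose $\kappa$ and then $\eta$ so that the factor in front is at most $1/2$, and let $T\to\infty$.
\end{proof}

\section{Auxiliary results}\label{sec3}

In this section $N$, $\theta>0$, and the constants implicit in $O(\cdot)$ depend only on $d$, $\delta$, and the exponents involved. We write $B_r=B_r(0)$, $u_i=D_iu$, $u_{ij}=D_{ij}u$, and $L_0=a^{ij}D_{ij}$. Coordinates are taken in the frame under consideration.

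\begin{definition}\label{model}
An \emph{$\eps$-model} in a ball consists of a smooth matrix function $\beta=(\beta^{ji})$, with $\beta^{ji}=0$ for $i>j$, and smooth vector fields $\Phi^{ji}$, $i\le j$, such that

(i) $|\beta^{ji}|\le3\delta^{-2}$ and $\beta^{ji}\xi^i\xi^j\ge(\delta^2/3)|\xi|^2$ for all $\xi$;

(ii) $\beta^{ji}-\Div\Phi^{ji}$ is constant, and $|D_k\Phi^{ji}|\le\eps$ for $k\ge j$.
\end{definition}

Models are preserved by restriction and by the rescaling $\beta(rx)$, $r^{-1}\Phi(rx)$. Given a model, let $A$ be the matrix whose $i$th column is $\sum_{j\ge i}(\beta^{ji}e_j-D_j\Phi^{ji})$. By (ii) the columns are divergence free and $A=\beta+O(\eps)$. Hence, for small $\eps$, the operator
$$
\cA u:=A^{ji}u_{ij}=D_j(A^{ji}u_i)
$$
is uniformly elliptic and has both forms.

Write $X\wedge Y=X\otimes Y-Y\otimes X$, and for $i\le j\le k$ put (no summation)
\begin{equation}\label{C}
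C_{ijk}=\beta^{ji}e_j\wedge e_k-D_j\Phi^{ji}\wedge e_k+D_k\Phi^{ji}\wedge e_j=\beta^{ji}e_j\wedge e_k+O(\eps).
\end{equation}
This skew-symmetric matrix has divergence free columns. Indeed, omitting the upper indices, the divergences of its three terms are
$$
D_j\beta\,e_k-D_k\beta\,e_j,\qquad -D_j\beta\,e_k+D_{jk}\Phi,\qquad D_k\beta\,e_j-D_{jk}\Phi .
$$

The first lemma converts the weak information in $\omega$ into a strong approximation.

\begin{lemma}\label{approx}
Let $\omega(a,B_{10r},e)\le\gamma$, where $0<\gamma\le\gamma_0(d,\delta)$, and let $\eps=\gamma^{1/(2d+2)}$. Then there is an $N\eps$-model in $B_r$ such that
\begin{equation}\label{close}
\big[\tfrac12(A+A^{T})-a/a^{11}\big]_{1,B_r}\le N\eps .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r=1$. Put $\beta^{jj}=a^{jj}/a^{11}$ and $\beta^{ji}=2a^{ij}/a^{11}$ for $i<j$. Thus $\beta^{11}=1$, and we take $\Phi^{11}=0$.

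\emph{Step 1.} Fix $i\le j$ with $j\ge2$ and write $\beta=\beta^{ji}$. We construct $\Phi=\Phi^{ji}$ with
\begin{equation}\label{pot}
\Div\Phi=\beta\ \text{ in }B_3,\qquad\|D\Phi\|_{\cL_{4d}(B_3)}\le N,\qquad\|D_k\Phi\|_{\cL_2(B_3)}\le N\gamma\quad(k\ge j).
\end{equation}
Split $x=(x',x'')$, where $x'=(x^1,\dots,x^{j-1})$. Take a smooth function $\xi(x'')$ supported in the unit ball and having unit integral, and set $\bar\beta(x')=\int\beta(x',x'')\xi(x'')\,dx''$.

For $\zeta\in C_0^\infty(B_4)$ and a vector $t$ in the $x''$ space let $\zeta_t(x)=\zeta(x)\xi(x''+t)$. Then
\begin{align*}
\int(\beta-\bar\beta)\zeta\,dx&=\int_{|t|<5}\int\big(\beta(x)-\beta(x+t)\big)\zeta_t(x)\,dx\,dt\\
&=\int_{|t|<5}\int_0^1\int\beta(x)\,t\cdot D\zeta_t(x-\tau t)\,dx\,d\tau\,dt .
\end{align*}
Only the derivatives $D_k$ with $k\ge j$ occur here, so
\begin{equation}\label{weak}
\Big|\int(\beta-\bar\beta)\zeta\,dx\Big|\le N\gamma\|D\zeta\|_2 .
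\end{equation}

Take $\zeta_0\in C_0^\infty(B_4)$ equal to $1$ on $B_3$. Let $P$ be the Newtonian potential of $\zeta_0(\beta-\bar\beta)$ in $\bR^d$, and let $P'$ be that of $\bar\beta I_{|x'|<4}$ in $\bR^{j-1}$. Define $\Phi=D(P+P')$. The first relation in \eqref{pot} is clear, and the second is the Calder\'on--Zygmund estimate.

For $k\ge j$ we have $D_k\Phi=DD_kP$. Its $\cL_2(\bR^d)$ norm is the supremum, over $\zeta\in C_0^\infty(\bR^d)$ with $\|D\zeta\|_2\le1$, of
$$
\int\zeta_0(\beta-\bar\beta)D_k\zeta\,dx=\int\beta D_k(\zeta_0\zeta)\,dx-\int(\beta-\bar\beta)\zeta D_k\zeta_0\,dx .
$$
Subtract from $\zeta$ its mean over $B_4$. By Poincar\'e's inequality, the hypothesis, and \eqref{weak}, the right-hand side is then at most $N\gamma$. This proves \eqref{pot}.

\emph{Step 2.} Let
$$
Z=I_{B_3}\sum_{i\le j\le k}\big(\eps^{-2d-1}|D_k\Phi^{ji}|+\eps^{2d}|D\Phi^{ji}|^{4d}\big),\qquad E=\{\bM_1Z\le1\}.
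$$
By \eqref{pot} we have $\int Z\le N\eps$, whence $|E^c|\le N\eps$. For small $\eps$ the closed set $E$ meets $B_2$, and $\rho(x):=\eps^2\operatorname{dist}(x,E)<1$ in $B_2$. For a function $g$ on $B_3$ put
$$
\langle g\rangle(x)=\fint_{B_1}g(x+\rho(x)y)\,dy,\qquad x\in B_2 .
$$
Then $\langle g\rangle=g$ on $E$. If $x\notin E$, the ball with center $x$ and radius $2\eps^{-2}\rho(x)$ meets $E$. Therefore $\langle Z\rangle\le N\eps^{-2d}$ a.e.\ in $B_2$, which implies
$$
\langle|D_k\Phi^{ji}|\rangle\le N\eps\quad(k\ge j),\qquad\langle|D\Phi^{ji}|\rangle\le N\eps^{-1}.
$$
The maps $x\mapsto x+\rho(x)y$ are bi-Lipschitz and $|D\rho|\le\eps^2$. So the chain rule gives
$$
|D\langle\Phi^{ji}\rangle-\langle D\Phi^{ji}\rangle|\le\eps^2\langle|D\Phi^{ji}|\rangle\le N\eps .
$$
Consequently, for $k\ge j\ge2$,
$$
|D_k\langle\Phi^{ji}\rangle|+|\Div\langle\Phi^{ji}\rangle-\langle\beta^{ji}\rangle|\le N\eps\quad\text{a.e. in }B_2 .
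$$
The matrix $\langle\beta\rangle$ has entries bounded by $2\delta^{-2}$, has ellipticity constant $\delta^2$, and equals $\beta$ on $E$.

Finally, mollify the fields $\langle\Phi^{ji}\rangle$ at a sufficiently small scale, take their divergences as the new $\beta^{ji}$ for $j\ge2$, and keep $\beta^{11}=1$. This is an $N\eps$-model in $B_1$ satisfying \eqref{close}.
\end{proof}

Since the function in \eqref{close} is bounded, its $\cL_m$ mean is at most $N\eps^{1/m}$ for every $m\in[1,\infty)$. We next study the operator $\cA$.

\begin{lemma}\label{L2}
There is $\eps_1=\eps_1(d,\delta)>0$ with the following property. Consider an $\eps_1$-model in a ball containing the closure of a convex domain $G$. Let $\lambda\ge0$, and let $\mu$ be a measurable function with $\delta\lambda\le\mu\le\delta^{-1}\lambda$. Then $\cA-\mu$ maps $\WO^2_2(G)$ bijectively onto $\cL_2(G)$, and
$$
\|J_\lambda u\|_2\le N\|\cA u-\mu u\|_2 .
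$$
\end{lemma}

\begin{proof}
The equation $\cA u-\mu u=f$ has a unique weak solution in $\WO^1_2(G)$, and the energy estimate gives $\lambda\|u\|_2+\sqrt\lambda\|Du\|_2\le N\|f\|_2$. It remains to show that $\|D^2u\|_2\le N\|f\|_2$. Replacing $f$ with $f+\mu u$, we may assume $\mu=0$. Exhaust $G$ by smooth convex domains and approximate $f$ by smooth functions. By weak compactness it is enough to treat smooth $G$ and $u\in C^\infty(\bar G)$.

Let $n$ be the outer normal, and let $\kappa_l\ge0$ and $\tau_l$, $l<d$, be the principal curvatures and directions of $\partial G$. Let $C$ be a skew-symmetric matrix function with divergence free columns, and write $C(X,Y)=X\cdot CY$. The vector $T=C^Tn$ is tangent to $\partial G$, and the divergence theorem gives
$$
\int_GC(Du_i,Du_k)\,dx=\frac12\int_{\partial G}(u_i\,\partial_Tu_k-u_k\,\partial_Tu_i)\,dS .
$$
On $\partial G$ we have $Du=(\partial_nu)n$ and $\partial_Tn=\sum_l\kappa_l(T\cdot\tau_l)\tau_l$. The terms containing $\partial_T\partial_nu$ cancel, and we obtain
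\begin{equation}\label{ibp}
\int_GC(Du_i,Du_k)\,dx=\frac12\sum_l\int_{\partial G}\kappa_l(\partial_nu)^2\,C(n,\tau_l)\,(n^i\tau_l^k-n^k\tau_l^i)\,dS .
\end{equation}

Put $X=\|D^2u\|_2$. Taking $C=e_i\wedge e_k$ and summing over $i$ and $k$, we recover the classical relation
\begin{equation}\label{curv}
\sum_l\int_{\partial G}\kappa_l(\partial_nu)^2\,dS=\int_G\big((\Delta u)^2-|D^2u|^2\big)\,dx\le dX^2 .
\end{equation}
Now fix $k$, take $C=C_{ijk}$ from \eqref{C}, and sum \eqref{ibp} over $i\le j\le k$. With $\xi_l=\tau_l^kn-n^k\tau_l$, the factor multiplying $\kappa_l(\partial_nu)^2$ becomes
$$
\sum_{i\le j\le k}\beta^{ji}\xi_l^i\xi_l^j+O(\eps_1),
$$
and the sum here is nonnegative. In view of \eqref{curv},
\begin{equation}\label{null}
\int_G\sum_{i\le j\le k}\beta^{ji}(u_{ij}u_{kk}-u_{ik}u_{jk})\,dx\ge-N\eps_1X^2 .
\end{equation}
Moreover, for any $\eps$-model,
\begin{equation}\label{rows}
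\sum_{i\le j\le k}\beta^{ji}u_{ij}=O\Big(|\cA u|+\eps|D^2u|+\sum_{j>k}|Du_j|\Big).
\end{equation}

Set $X_k=\|Du_k\|_2$ and $Y_k=\|f\|_2+\sum_{j>k}X_j$. By \eqref{null}, \eqref{rows}, and ellipticity,
$$
X_k^2\le N(Y_k+\eps_1X)X_k+NY_k^2+N\eps_1X^2 ,
$$
so that $X_k\le NY_k+N\sqrt{\eps_1}X$. Using this successively for $k=d,d-1,\dots,1$, we get $X\le N\|f\|_2+N\sqrt{\eps_1}X$. For small $\eps_1$ the last term is absorbed.
\end{proof}

From now on $H$ denotes either $\bR^d$ or an open half-space with $0\in\partial H$, and $H_r=H\cap B_r$. Fix smooth convex domains $G_H$ with $H_3\subset G_H\subset H_4$, congruent to one another for all half-spaces $H$.

\begin{lemma}\label{near2}
There is $\sigma=\sigma(d,\delta)\in(0,1/(2d)]$ such that, for any $\eps_1$-model in $B_5$ and $|m-2|\le2\sigma$, the operator $\cA:\WO^2_m(G_H)\to\cL_m(G_H)$ has an inverse of norm at most $N$.
\end{lemma}

\begin{proof}
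Let $T=\cA\Delta^{-1}$, where $\Delta$ is the Dirichlet Laplacian in $G_H$. The operators $T$ and $T^*$ are bounded in $\cL_{3/2}$ and $\cL_3$, and by Lemma \ref{L2} they are invertible in $\cL_2$, with bounds depending only on $d$ and $\delta$. Hence, for a small $\tau>0$, the operators $I-\tau T^*T$ and $I-\tau TT^*$ have $\cL_2$ norm at most $1-\theta$. By the Riesz--Thorin theorem their $\cL_m$ norms are at most $1-\theta/2$ for $m$ close to $2$. So $T$ has left and right inverses in $\cL_m$ with the required bound.
\end{proof}

Call a pair $(H,p)$ \emph{admissible} if $2\le p<\infty$ and at least one of the following holds:
$$
p\le2+2\sigma,\qquad H=\bR^d,\qquad H=\{x^1>0\}.
$$
If a ball $B$ of radius $r$ meets an open set $\Omega$, we put $B^*=B$ when $5B\subset\Omega$. Otherwise $B^*$ is the ball of radius $6r$ centered at a point of $5B\cap\partial\Omega$. In both cases $B\subset B^*$ and $5B^*\subset35B$.

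\begin{lemma}\label{hom}
Let $(H,p)$ be admissible. There is $\eps=\eps(d,\delta,p)>0$ such that, for any $\eps$-model in $B_5$ and any $v\in C^\infty(\bar H\cap B_3)$ with $\cA v=0$ in $H_3$ and $v=0$ on $\partial H\cap B_3$,
\begin{equation}\label{homest}
\|v\|_{W^2_p(H_1)}\le N\|v\|_{W^1_2(H_2)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $(E_p)$ be the following assertion: for all $\eps$-models in $B_5$ with $\eps\le\eps(d,\delta,p)$, we have $\|D^2u\|_p\le N\|\cA u\|_p$ whenever $u\in C^\infty(\bar H)$ vanishes on $\partial H$ and outside $B_2$. If $(E_q)$ holds for $2\le q\le p$, then \eqref{homest} follows by applying it finitely many times to products of $v$ with cut-off functions and using the Sobolev embedding.

By Lemma \ref{near2}, $(E_q)$ holds for every $H$ when $q\le2+2\sigma$. It therefore suffices to consider $H=\bR^d$ and $H=\{x^1>0\}$. We assume $(E_q)$ in both cases for $2\le q\le p_0$, and prove $(E_p)$ for $p>p_0$ such that $1/p>1/p_0-1/d$.

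Choose $p_1\in(p,\infty)$ with $1/p_1>1/p_0-1/d$. By \eqref{homest} for $p_0$ and the Sobolev and Poincar\'e inequalities, functions $v$ as in the statement satisfy
\begin{equation}\label{RH}
\|Dv\|_{\cL_{p_1}(H_1)}\le N\|Dv\|_{\cL_2(H_2)} .
\end{equation}

\emph{Step 1.} Let $w$ and $F$ be smooth in $\bar H$ and vanish outside $B_2$. Suppose that $w=0$ on $\partial H$ and $\cA w=\Div F$. We claim that
\begin{equation}\label{div}
\|Dw\|_p\le N\|F\|_p .
\end{equation}
We apply Lemma \ref{CP} to $|Dw|$ and $|F|$, extended by zero, with $q=2$, $s=p$, $R=1/20$, and $\chi=100$. Only balls $B$ meeting $H_2$ matter.

If $B$ has radius $R$, then $B_2\subset\chi B$, and the energy estimate $\|Dw\|_2\le N\|F\|_2$ allows us to take $V=0$. If the radius is smaller, form $B^*$ relative to $H$ and note that $5B^*\subset B_5$. Let $w'$ solve $\cA w'=\Div F$ in $H\cap3B^*$ with zero boundary values, and put $v=w-w'$. The energy estimate for $w'$ and the rescaled estimate \eqref{RH} for $v$ give \eqref{VW} for $V=|Dv|$ and $W=|Dw'|$, even with $\eta=0$. This proves \eqref{div}.

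\emph{Step 2.} Let $u$ be as in $(E_p)$ and let $k\ge2$. For $j>k$ replace the $j$th row of $\beta$ with that of the identity matrix, and replace $\Phi^{ji}$ with $0$. We get another $\eps$-model, whose operator we denote by $\cA_k$.

For $i\le j\le k$ we have $\Div(C_{ijk}Du_i)=0$, which means that (no summation)
$$
D_j(\beta^{ji}u_{ik})=D_k(\beta^{ji}u_{ij})+\Div O(\eps|D^2u|).
$$
Summing these relations and using \eqref{rows}, we obtain
$$
\cA_ku_k=\Div F,\qquad|F|\le N\Big(|\cA u|+\eps|D^2u|+\sum_{j>k}|Du_j|\Big).
$$
Since $u_k=0$ on $\partial H$, estimate \eqref{div} for $\cA_k$ yields
$$
\|Du_k\|_p\le N\|\cA u\|_p+N\eps\|D^2u\|_p+N\sum_{j>k}\|Du_j\|_p .
$$
For $k=1$ the same inequality follows directly from \eqref{rows}. Using it for $k=d,\dots,1$ and taking $\eps$ small, we get $(E_p)$.
\end{proof}

We return to the operator $L_0$ and verify \eqref{VW}, first for Hessians and then for solutions of the adjoint equation. In both lemmas functions are extended by zero outside their domain.

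\begin{lemma}\label{direct}
Let $(H,p_1)$ be admissible in the frame $e$, and let $m=2-3\sigma/2$. Suppose that $\omega(a,B_{50r},e)\le\gamma$, where $0<\gamma\le\gamma_1(d,\delta,p_1)$. Let $u\in W^2_m(H_{4r})$ vanish on $\partial H\cap B_{4r}$, and put $U=|D^2u|$. Then $U\le V+W$ in $B_r$, where
$$
[V]_{p_1,B_r}\le N[U]_{m,B_{4r}},\qquad[W]_{1,B_r}\le N\gamma^\theta[U]_{m,B_{4r}}+N[L_0u]_{m,B_{4r}} .
$$
In addition,
\begin{equation}\label{top}
[U]_{1,B_r}\le N\gamma^\theta[U]_{m,B_{4r}}+N\big[\,|L_0u|+r^{-1}|Du|+r^{-2}|u|\,\big]_{m,B_{4r}} .
\end{equation}
\end{lemma}

\begin{proof}
Assume $r=1$, take the model in $B_5$ given by Lemma \ref{approx}, and let $m_0=2-2\sigma$. By \eqref{close} and H\"older's inequality,
\begin{equation}\label{err}
\|\cA u\|_{\cL_{m_0}(H_4)}\le N\|L_0u\|_{\cL_m(H_4)}+N\gamma^\theta\|D^2u\|_{\cL_m(H_4)} .
\end{equation}
By Lemma \ref{near2} there is $w\in\WO^2_{m_0}(G_H)$ with $\cA w=\cA u$ and $\|D^2w\|_{m_0}\le N\|\cA u\|_{m_0}$. So $W=|D^2w|$ satisfies the stated bound.

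The function $v=u-w$ solves $\cA v=0$ in $H_3$ and vanishes on $\partial H\cap B_3$. It is smooth in $\bar H\cap B_3$ because $A$ is smooth. Note that $1/m_0-1/2\le1/d$. After subtracting from $v$ a suitable affine function vanishing on $\partial H$, the Sobolev--Poincar\'e inequality gives
$$
\|v\|_{W^1_2(H_2)}\le N\|D^2v\|_{\cL_{m_0}(H_2)}\le N\|D^2u\|_{\cL_{m}(H_4)} .
$$
Lemma \ref{hom} now gives the bound for $V=|D^2v|$.

To obtain \eqref{top}, apply Lemma \ref{near2} with exponent $m_0$ to $\zeta u$, where $\zeta\in C_0^\infty(B_2)$ equals $1$ on $B_1$, and use \eqref{err}.
\end{proof}

\begin{lemma}\label{adjoint}
Let $\Omega$ be open and convex, $m>2$, and $\lambda>0$. Suppose that $\omega(a,B_{50r},e)\le\gamma$, where $0<\gamma\le\gamma_2(d,\delta)$. Let $z,g\in\cL_m(\Omega\cap B_{4r})$ satisfy
$$
\int_\Omega z(L_0-\lambda)\phi\,dx=\int_\Omega g\cdot J_\lambda\phi\,dx
$$
for all $\phi\in\WO^2_2(\Omega)$ vanishing outside a compact subset of $B_{4r}$. Then $|z|\le V+W$ in $B_r$, where
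$$
\sup_{B_r}V\le N(1+\lambda r^2)^{-1/2}\big[\,|z|+|g|\,\big]_{m,B_{4r}},\qquad[W]_{1,B_r}\le N\gamma^\theta[z]_{m,B_{4r}}+N[g]_{m,B_{4r}} .
$$
\end{lemma}

\begin{proof}
By scaling, assume $r=1$. Take the model in $B_5$ given by Lemma \ref{approx}, and set $G=\Omega\cap B_4$, $\mu=\lambda/a^{11}$, and $\hat z=a^{11}z$. All norms below are over $G$ unless indicated otherwise. For $\phi$ as in the statement,
$$
\int\hat z(\cA-\mu)\phi\,dx=\int\hat g\cdot J_\lambda\phi\,dx,\qquad\|\hat g\|_2\le\|g\|_2+N\gamma^\theta\|z\|_m ,
$$
by \eqref{close} and H\"older's inequality. By Lemma \ref{L2} and duality there is $z_1$ with $\|z_1\|_2\le N\|\hat g\|_2$ that satisfies the same identity for all $\phi\in\WO^2_2(G)$. Put
$$
z_2=\hat z-z_1,\qquad W=|z_1|/\delta,\qquad V=|z_2|/\delta .
$$
Only $V$ remains to be estimated.

Take $\zeta\in C_0^\infty(B_4)$ equal to $1$ on $B_2$. For $\phi\in\WO^2_2(G)$ we have $\int z_2(\cA-\mu)(\zeta\phi)\,dx=0$, that is,
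\begin{equation}\label{comm}
\int\zeta z_2(\cA-\mu)\phi\,dx=-\int z_2\big((A^{ij}+A^{ji})\zeta_i\phi_j+\phi\,\cA\zeta\big)\,dx=:\ell(\phi).
\end{equation}
Choosing $\phi$ with $(\cA-\mu)\phi=\zeta z_2$ and using Lemma \ref{L2} when $\lambda\ge1$, we get
\begin{equation}\label{decay}
\|z_2\|_{\cL_2(\Omega\cap B_2)}\le N(1+\lambda)^{-1/2}\|z_2\|_2\le N(1+\lambda)^{-1/2}(\|z\|_m+\|g\|_m).
\end{equation}

The functional $\ell$ is bounded on $\WO^1_2(G)$. So there is $y\in\WO^1_2(G)$ with
$$
-\int(A^{ji}\phi_iy_j+\mu\phi y)\,dx=\ell(\phi)\qquad\text{for all }\phi\in\WO^1_2(G).
$$
By \eqref{comm}, $y-\zeta z_2$ is orthogonal to the range of $\cA-\mu$ on $\WO^2_2(G)$, and this range is $\cL_2(G)$. Hence $y=\zeta z_2$.

Thus $z_2$ is a weak solution of $D_i(A^{ji}D_jz_2)=\mu z_2$ in $\Omega\cap B_2$ and vanishes on $\partial\Omega\cap B_2$. Since $\mu\ge0$, the functions $z_2^\pm$, extended by zero, are subsolutions of $D_i(A^{ji}D_j\,\cdot)$ in $B_2$. The De Giorgi--Moser estimate \cite[Theorem 8.17]{GT} bounds their supremum over $B_1$ by $N$ times their $\cL_2(B_2)$ norm. Together with \eqref{decay} this gives the bound for $V$.
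\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We use Section \ref{sec3} with $\delta/2$ in place of $\delta$. This fixes $\sigma$, and we put $s=2-\sigma$. The assumptions of the theorem are in force. The number $\gamma$ will be decreased finitely many times, depending only on $d$, $\delta$, and the exponents. In the next two proofs $N$ depends only on these quantities, while $N_1$ may also depend on $K$, $R_0$, $\gamma$, and $\Omega$.

We first describe how a $C^{1,1}$ boundary is flattened. Take $y_0\in\partial\Omega$ as the origin and the inner normal at $y_0$ as the first axis. Locally $\Omega=\{x^1>h(x')\}$, where $x'=(x^2,\dots,x^d)$, $h(0)=0$, and $Dh(0)=0$. The map $\psi(x)=(x^1-h(x'),x')$ preserves volume, is of class $C^{1,1}$, and locally takes $\Omega$ onto a half-space $H$. In a ball of radius $R_1=R_1(\gamma,\Omega)$ we have $|D\psi-I|\le\gamma$.

In the new variables $L_0$ becomes $\hat a^{ij}D_{ij}+\hat b^iD_i$, with $|\hat a\circ\psi-a|\le N\gamma$ and $|\hat b|\le N_1$. Changing variables in the definition of $\omega$ gives, for every frame $e$ and $2\rho\le R_1$,
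\begin{equation}\label{flat}
\omega(\hat a,B_\rho,e)\le N\omega(a,B_{2\rho},e)+N\gamma .
\end{equation}
If $e$ is the frame from Assumption \ref{A3}, then $H=\{x^1>0\}$ in that frame.

Put $R=(R_0\wedge R_1)/1200$, with $R_1=R_0$ in cases (a) and (c). Let $B$ be a ball of radius $r\le R$ meeting the $C^{1,1}$ domain $\Omega$. If $B^*=B$, we apply the lemmas of Section \ref{sec3} to $B$ itself, as an interior ball. Otherwise we flatten the boundary at the center of $B^*$, apply them to $B_{12r}\supset\psi(B)$, which is possible by \eqref{flat}, and transform back. In either case the resulting averages are controlled by averages over $\chi B$, with $\chi=101$.

\begin{lemma}\label{gdirect}
Consider case {\rm(a)}, {\rm(b)}, or {\rm(d)} with $p\ge s$, and let $\gamma$ be small. If $u\in\WO^2_s(\Omega)$ and $F_0:=|L_0u|+|Du|+|u|\in\cL_p(\Omega)$, then $u\in W^2_p(\Omega)$ and $\|D^2u\|_p\le N_1\|F_0\|_p$.
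\end{lemma}

\begin{proof}
Take $p_1=2+2\sigma$ in case (b) and $p_1=p+2$ otherwise. Then all pairs $(H,p_1)$ that arise are admissible. Let $U=|D^2u|$ and $F=N_1F_0$, extended by zero. The constant $N_1$ is chosen so that $F$ dominates the first order terms produced by flattening, as well as $|L_0u|+R^{-1}|Du|+R^{-2}|u|$.

Lemma \ref{direct} gives \eqref{VW} with $q=2-3\sigma/2<s$, $N_0=N$, and $N\gamma^\theta$ in place of $\eta$. By \eqref{top} we may take $V=0$ when $r=R$. For small $\gamma$, Lemma \ref{CP} applies.
\end{proof}

\begin{lemma}\label{gadjoint}
Let $\Omega$ be any of the domains in the theorem and let $2<t\le q<\infty$. Let $\gamma$ be small and $\lambda$ large. Suppose that $z\in\cL_t(\Omega)$, $g\in\cL_q(\Omega)$, and
\begin{equation}\label{adj}
\int_\Omega z(L-\lambda)\phi\,dx=\int_\Omega g\cdot J_\lambda\phi\,dx
\end{equation}
for all $\phi\in\WO^2_2(\Omega)$ with bounded support. Then $z\in\cL_q(\Omega)$ and $\|z\|_q\le N\|g\|_q$.
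\end{lemma}

\begin{proof}
We use Lemma \ref{adjoint} with $m=(2+t)/2$. It applies directly if $\Omega$ is convex or equals $\bR^d$, and as described above if $\Omega$ is of class $C^{1,1}$. The lower order terms of $L$, and those produced by flattening, are moved to the right-hand side of \eqref{adj}. For large $\lambda$ this replaces $g$ with a function bounded by $N|g|+N_1\lambda^{-1/2}|z|$.

We obtain \eqref{VW} for $U=|z|$ and $F=|g|$, with averaging exponent $m$, $p_1=q+1$, $N_0=N$, and $N\gamma^\theta+N_1\lambda^{-1/2}$ in place of $\eta$. When $r=R$, the bound for $V$ carries the factor $(1+\lambda R^2)^{-1/2}$, so $V$ can be included in $W$. Choose $\gamma$ small and then $\lambda$ large, and apply Lemma \ref{CP} with $(m,t,q)$ in place of $(q,s,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $N$ has the dependence stated in the theorem, $p'=p/(p-1)$, and $\lambda\ge2K+1$ is large.

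\emph{Step 1: existence for $p<2$.} Equip $\WO^2_p(\Omega)$ with the norm $\|J_\lambda\cdot\|_p$ and let $T=L-\lambda:\WO^2_p(\Omega)\to\cL_p(\Omega)$. Take $z\in\cL_{p'}(\Omega)$. By the Hahn--Banach theorem the functional $T^*z$ has the form $\phi\mapsto\int g\cdot J_\lambda\phi$ with $\|g\|_{p'}=\|T^*z\|$. The test functions of Lemma \ref{gadjoint} belong to $\WO^2_p(\Omega)$ because $p<2$. That lemma, with $t=q=p'$, gives $\|z\|_{p'}\le N\|T^*z\|$. By the closed range theorem, for every $f\in\cL_p(\Omega)$ there is a solution of \eqref{eq} satisfying \eqref{est}. This applies to all our domains.

\emph{Step 2: regularity.} In cases (a), (b), and (d) with $p\ge s$,
\begin{equation}\label{reg}
u\in\WO^2_s(\Omega),\quad(L-\lambda)u\in\cL_p(\Omega)\quad\Longrightarrow\quad u\in\WO^2_p(\Omega).
\end{equation}
To see this, pass from $s$ to $p$ through finitely many exponents whose reciprocals differ by less than $1/d$. At each step the Sobolev embedding puts $u$ and $Du$, and hence $L_0u$, in the next Lebesgue space, and Lemma \ref{gdirect} applies. That lemma and the interpolation inequality for $\|Du\|_p$ also show that the function in \eqref{reg} satisfies
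\begin{equation}\label{almost}
\|J_\lambda u\|_p\le N\|(L-\lambda)u\|_p+N\lambda\|u\|_p .
\end{equation}

\emph{Step 3: the whole space.} We use Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}: if $G$ is a bounded domain, $v\in W^2_{d,\mathrm{loc}}(G)\cap C(\bar G)$, and $(L-\lambda)v\ge0$, then $v\le\max_{\partial G}v^+$ in $G$.

Let $u\in W^2_s(\bR^d)$ and $f=(\lambda-L)u\in\cL_1\cap\cL_\infty$. By \eqref{reg} we have $u\in W^2_d$, so $u$ is continuous and tends to zero at infinity. The maximum principle shows that $\lambda\|u\|_\infty\le2\|f\|_\infty$, and that $u\ge0$ if $f\ge0$. In particular, $\lambda-L$ is injective on $W^2_s$. By Step 1 it has an inverse $\mathcal R$ on $\cL_s$, with $\|J_\lambda\mathcal Rf\|_s\le N\|f\|_s$. We claim that for any given $p\in(1,\infty)$
\begin{equation}\label{res}
\|J_\lambda\mathcal Rf\|_p\le N\|f\|_p\qquad\text{for all }f\in\cL_1\cap\cL_\infty .
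\end{equation}

If $p\ge s$, interpolation between $\cL_s$ and $\cL_\infty$ gives $\lambda\|\mathcal Rf\|_p\le N\|f\|_p$. Then \eqref{res} follows from \eqref{reg} and \eqref{almost}.

If $p<s$, take $g\in C_0^\infty$. Since $L-\lambda$ is an isomorphism of $W^2_s$ onto $\cL_s$, there is $z\in\cL_{s'}$ satisfying \eqref{adj} for all $\phi\in W^2_s$. Lemma \ref{gadjoint} with $t=s'$ and $q=p'$ gives $\|z\|_{p'}\le N\|g\|_{p'}$. Therefore
$$
\Big|\int g\cdot J_\lambda\mathcal Rf\,dx\Big|=\Big|\int zf\,dx\Big|\le N\|g\|_{p'}\|f\|_p ,
$$
and \eqref{res} follows again.

Every $u\in C_0^\infty$ equals $\mathcal R(\lambda-L)u$. So \eqref{res} and density give \eqref{est} for all $u\in W^2_p$, with $f=Lu-\lambda u$. The range of $L-\lambda$ is then closed in $\cL_p$, and it contains $\cL_1\cap\cL_\infty$. This settles case (a).

\emph{Step 4: bounded domains.} We show that
\begin{equation}\label{uniq}
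\lambda\|u\|_p\le N\|(L-\lambda)u\|_p\qquad\text{for all }u\in\WO^2_p(\Omega).
\end{equation}
The Laplacian is an isomorphism of $\WO^2_p(\Omega)$ onto $\cL_p(\Omega)$ if $\Omega$ is a bounded $C^{1,1}$ domain and $1<p<\infty$ \cite[Theorem 9.15]{GT}, or if $\Omega$ is a bounded convex domain and $1<p\le2$ \cite{Ad,Fr}. By density we may therefore assume $\Delta u\in C_0^\infty(\Omega)$. Then $u$ is smooth in $\Omega$, continuous in $\bar\Omega$, and zero on $\partial\Omega$.

Let $f=(\lambda-L)u$, let $G\Subset\Omega$ be a subdomain, and put
$$
M=\max_{\partial G}|u|,\qquad w=\mathcal R(|f|I_G)\ge0 ,
$$
where $\mathcal R$ is the whole space resolvent from Step 3. In $G$ we have $(L-\lambda)(\pm u-w)\ge0$, so $|u|\le w+M$ there. By \eqref{res},
$$
\lambda\|u\|_{\cL_p(G)}\le N\|f\|_p+\lambda M|\Omega|^{1/p}.
$$
As $G$ exhausts $\Omega$, we have $M\to0$, and \eqref{uniq} follows.

Estimate \eqref{uniq} gives uniqueness in cases (b)--(d). For $p<2$, existence and \eqref{est} were obtained in Step 1. For $p\ge2$, Step 1 provides a solution in $\WO^2_s(\Omega)$. It belongs to $\WO^2_p(\Omega)$ by \eqref{reg}, and it satisfies \eqref{est} by \eqref{almost} and \eqref{uniq}.
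\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} V. Adolfsson, \emph{$L^p$-integrability of the second order derivatives of Green potentials in convex domains}, Pacific J. Math. 159 (1993), 201--225.

\bibitem{CP} L.A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo, \emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. 336 (1993), 841--853.

\bibitem{D1} H. Dong, \emph{Parabolic equations with variably partially VMO coefficients}, St. Petersburg Math. J. 23 (2012), 521--539; arXiv:0811.4124.

\bibitem{D2} H. Dong, \emph{Solvability of second-order equations with hierarchically partially BMO coefficients}, Trans. Amer. Math. Soc. 364 (2012), 493--517; arXiv:1009.5657.

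\bibitem{D3} H. Dong, \emph{On elliptic equations in a half space or in convex wedges with irregular coefficients}, Adv. Math. 238 (2013), 24--49; arXiv:1211.0081.

\bibitem{DKr} H. Dong and N.V. Krylov, \emph{Second-order elliptic and parabolic equations with $B(\bR^2,VMO)$ coefficients}, Trans. Amer. Math. Soc. 362 (2010), 6477--6494.

\bibitem{Fr} S.J. Fromm, \emph{Potential space estimates for Green potentials in convex domains}, Proc. Amer. Math. Soc. 119 (1993), 225--233.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem{KK} D. Kim and N.V. Krylov, \emph{Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others}, SIAM J. Math. Anal. 39 (2007), 489--506.

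\bibitem{KR} I. Kim and J. Ryu, \emph{Weighted $L_p$-theory for degenerate and singular elliptic equations with variably partially BMO coefficients}, arXiv:2612.10565.

\bibitem{Kr} N.V. Krylov, \emph{Second-order elliptic equations with variably partially VMO coefficients}, J. Funct. Anal. 257 (2009), 1695--1712; arXiv:0807.0926.

\bibitem{Mu} S. M\"uller, \emph{A sharp version of Zhang's theorem on truncating sequences of gradients}, Trans. Amer. Math. Soc. 351 (1999), 4585--4597.

\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) 55 (2005), 173--197.

\end{thebibliography}

\end{document}
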